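\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Chow}{Chow}
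\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\bf Gopakumar-Vafa/$DT_4$ Correspondence for Local Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the Calabi-Yau four-fold given by three line bundles on a smooth projective curve whose product is the canonical bundle. We prove that in every degree the equivariant genus zero Gromov-Witten invariants of $X$ are obtained from the $DT_4$ invariants of one dimensional stable sheaves by the multiple cover formula. In degree two this is a conjecture of Cao, Maulik and Toda. The identity holds for the virtual cycles themselves, modulo equivariant rational equivalence on the Chow variety, and the orientation is explicit. The proof places $X$ in a finite dimensional algebraic family of Calabi-Yau four-folds whose curves have at most the expected dimension.
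\end{abstract}

\section{Introduction}
In this paper we compare curve counting and sheaf counting on local curves of dimension four. Klemm and Pandharipande \cite{kp} extracted Gopakumar-Vafa type invariants from the Gromov-Witten theory of Calabi-Yau four-folds. Virtual cycles for sheaves on such four-folds were constructed in special cases in \cite{c1}, \cite{cl} and in general in \cite{bj}, \cite{ot}. Following Katz's proposal for three-folds \cite{katz}, Cao, Maulik and Toda \cite{cmt} conjectured that the genus zero invariants count one dimensional stable sheaves. They made a separate, equivariant conjecture for local curves. There both sides are rational functions, and sheaves on thickenings of the curve contribute. We prove this conjecture and extend it to all degrees.

\medskip\noindent
\textbf{Notation and convention}. We work over $\CC$. Let $C$ be a smooth connected projective curve of genus $g$, and let $L_1,L_2,L_3$ be line bundles of degrees $l_1,l_2,l_3$ with $L_1\otimes L_2\otimes L_3\cong\omega_C$. We put
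\[N=L_1\oplus L_2\oplus L_3,\qquad \pi:X=\Tot(N)\to C.\]
The torus $T=\{(t_1,t_2,t_3)\mid t_1t_2t_3=1\}$ scales the fibres and preserves the holomorphic four-form. Its weights satisfy $\lambda_1+\lambda_2+\lambda_3=0$.

Chow groups have rational coefficients. The equivariant groups $A^T_i(Y)$ are indexed by dimension as in \cite{eg1}. They vanish for $i>\dim Y$, and for $i=\dim Y$ the components of top dimension form a basis.

The degree of a compact curve in $X$ means its degree over $C$. We denote by $\Chow_d(X)$ the Chow variety of connected effective compact $1$-cycles of degree $d$, and by $\mu_k$ the multiplication of cycles by $k$. For $\nu$ prime to $d$, we denote by $M_{d,\nu}$ the moduli space of compactly supported one dimensional stable sheaves of degree $d$ and Euler characteristic $\nu$. Both $M_{d,\nu}$ and the space of stable maps $\overline{M}_{0,0}(X,d)$ have a proper cycle map $\cyc$ to $\Chow_d(X)$, and a virtual cycle of dimension one. The class $[M_{d,\nu}]^{vir}$ is the one of Oh and Thomas, with the orientation fixed in Definition \ref{def vir} and Proposition \ref{compare}.

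\medskip
Our main result is the following.

\begin{theorem}[Theorem \ref{main cycle}]\label{intro cycle}
For every $d\geq1$ and every $\nu$ prime to $d$,
\[\cyc_*[\overline{M}_{0,0}(X,d)]^{vir}=\sum_{k|d}\frac{1}{k^3}\,\mu_{k*}\cyc_*[M_{d/k,\nu}]^{vir}\quad\text{in } A^T_1(\Chow_d(X)).\]
\end{theorem}

The $T$-fixed loci are proper, so localization defines
\[GW_{0,d}=\int_{[\overline{M}_{0,0}(X,d)]^{vir}}1,\qquad DT_4(d)=\int_{[M_{d,1}]^{vir}}1\qquad\text{in }\QQ(\lambda_1,\lambda_2).\]

\begin{theorem}[Theorem \ref{main number}]\label{intro number}
For all $C$, $L_1,L_2,L_3$ as above and all $d\geq1$,
\[GW_{0,d}=\sum_{k|d}\frac{1}{k^3}\,DT_4(d/k).\]
\end{theorem}

The case $d=2$ is the conjecture on local curves in \cite[Section 4]{cmt}. It was proved there for $g\geq1$. For $g=0$ it was checked by computer when $l_1\geq l_2\geq l_3$ and $|l_1|,|l_2|\leq10$. Theorem \ref{intro cycle} also shows that $\cyc_*[M_{d,\nu}]^{vir}$ does not depend on $\nu$.

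Two recent works are close to ours. Cao \cite{c3} proved the non-equivariant genus zero conjecture for $\Tot_{\PP^2}(\cO(-1)\oplus\cO(-2))$ in all degrees by finding a closed formula. Karpov and Thimm \cite{kt} proved the Gromov-Witten/stable pairs correspondence with primary insertions for projective Calabi-Yau four-folds. They adapt Pardon's generic transversality \cite{pardon}, in which the target is reglued until its curves have the expected dimension. We use this strategy of Pardon. Our Theorem \ref{structure} is an algebraic counterpart of the fact, proved in \cite{kt}, that only smooth rational curves contribute in the top dimension.

The regluings in \cite{pardon} and \cite{kt} are analytic and local, and they give statements in homology. Here we write down a single $T$-equivariant algebraic family $\cX\to B$ over an affine space, by regluing $X$ with polynomial shears. This gives an identity modulo rational equivalence. The shears also make sense for non-commuting matrices. Hence the virtual cycle of the family, with its orientation, comes from cosection localization \cite{kl}, \cite{kip}. The main difficulty is that transversality is not an open condition near a multiple cycle, where branches of nearby curves collide. We deal with this by an ampleness argument (Lemma \ref{key}).

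\medskip\noindent
\textbf{Content of the paper}: Section 2 constructs the family. Section 3 bounds the dimension of its Chow variety near the central fibre and describes the top components. Section 4 constructs the virtual cycles. Section 5 proves the two theorems, and Section 6 works out degrees one and two. The appendix computes a sign.

\section{Shear deformations of local curves}
In this section we construct the family $\cX\to B$ and fix the notation for its cycles. The degree $d$ is fixed from now on. The integer $n$ will be chosen in Section \ref{sec open}.

\subsection{The family}
Trivialize $L_1,L_2,L_3$ over an affine open set $U\subset C$, so that $X|_U=U\times E$, where $E=\CC^3$ is the standard representation of $T$. Take distinct points $p_1,\dots,p_n\in U$ and put $C^\circ=C\setminus\{p_1,\dots,p_n\}$. Choose a neighbourhood $U_j\subset U$ of $p_j$ which contains no other $p_i$, and on which the ideal of $p_j$ has a generator $t_j$.

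The base is $B=B'\times B''$, where
\[B'=\{(\ell_j,\ell'_j)_{1\leq j\leq n}\mid \ell_j,\ell_j'\in E^*\},\qquad B''=\{(\psi_j)_{1\leq j\leq n}\mid \psi_j\in\CC[z],\ \deg\psi_j<2d\}.\]
The torus acts linearly on $B'$ and trivially on $B''$. Put $v_j=\ell_j\wedge\ell'_j\in\wedge^2E^*=E$, so that $\ell_j(v_j)=0$. The shear
\begin{equation}\label{shear}
\theta_j(y)=y+t_j^{-1}\,\psi_j(\ell_j(y))\,v_j
\end{equation}
is a $T$-equivariant automorphism of $(U_j\setminus p_j)\times E\times B$. It preserves $\ell_j$, it has Jacobian one, and its inverse is obtained by changing the sign of $\psi_j$.

\begin{definition}
The family $\cX\to B$ is obtained by gluing each $U_j\times E\times B$, with fibre coordinate $y$, to $X|_{C^\circ}\times B$, with fibre coordinate $x$, by $x=\theta_j(y)$.
\end{definition}

The map $\cX\to C\times B$ is smooth and affine, and we still write $\pi$ for the projection to $C$. The vertical tangent bundle $\cT=T_{\cX/C\times B}$ has determinant $\pi^*\omega_C$, so each fibre $\cX_b$ is a Calabi-Yau four-fold. Over $B'\times\{0\}$ the family is $X\times B'$. Near $p_j$ we always read $\ell_j$ and $v_j$ in the coordinate $y$.

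\subsection{The difference bundle}
The fibres of $\pi$ are no longer vector spaces, but we can still subtract two points of a fibre. Indeed
\begin{equation}\label{difference}
\theta_j(y)-\theta_j(y')=\Big(1+t_j^{-1}\,\frac{\psi_j(\ell_j(y))-\psi_j(\ell_j(y'))}{\ell_j(y)-\ell_j(y')}\,v_j\otimes\ell_j\Big)(y-y').
\end{equation}
The matrix in brackets is regular and unipotent over $U_j\setminus p_j$. Regluing $\pi^*N$ by it gives a rank three bundle $\cD$ on $\cX\times_{C\times B}\cX$. By (\ref{difference}), the expressions $x-x'$ and $y-y'$ define a section
\[\delta\in H^0(\cD),\]
which vanishes exactly on the diagonal. The restriction of $\cD$ to the diagonal is $\cT$.

We will use three bundles $\cP$ on $\cX\times_{C\times B}\cX$. Each is the pullback of a bundle $P$ on $C$ when all $\psi_j=0$, and each carries a linear form $\epsilon_j$ over $p_j$:
\begin{equation}\label{three}
\begin{array}{c|ccc}
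\cP & \cD & \cD^* & \End_0\cD\\ \hline
P & N & N^* & \End_0N\\
\epsilon_j(\xi) & \ell_j(\xi) & \xi(v_j) & \ell_j(\xi v_j)
\end{array}
\end{equation}
Here $\End_0$ denotes the trace-free endomorphisms. For a nonzero $\xi\in P|_{p_j}$, the polynomial $\epsilon_j(\xi)$ in $(\ell_j,\ell_j')$ is not identically zero. In the third case this holds because $\xi$ is not a scalar, so some vector is not an eigenvector of $\xi$.

\subsection{Chow varieties}
An ample bundle on $C$ pulls back to an ample bundle on $\cX$. A power of it embeds $\cX$ equivariantly as a locally closed subvariety of $\PP^s\times B$ for some $s$. Hence the connected effective compact $1$-cycles of degree $e$ in the fibres of $\cX\to B$ form a quasi-projective $T$-variety $\cZ_e\to B$, possibly reducible \cite[I.3]{kollar}. We omit reductions and seminormalizations from the notation, since they do not change Chow groups. The part of $\cZ_e$ over $B'\times\{0\}$ is $\Chow_e(X)\times B'$. The support $|z|$ of a cycle $z$ is finite and flat over $C$.

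The maps $\mu_k$ are proper. So are the cycle maps from the spaces of stable maps, and of stable sheaves with coprime degree and Euler characteristic. To see this, restrict the corresponding maps for the projective closure of $\cX$ to the cycles contained in $\cX$.

\section{Local structure of the relative Chow variety}
In this section we find an open subset of $\cZ_d$ which contains almost all of the central fibre and has dimension at most $\dim B+1$.

\subsection{A neighbourhood of the central fibre}\label{sec open}
Let $\PP(P)$ be the bundle of lines in $P$. Choose a line bundle $H$ on $C$, of degree $c>0$, such that $A=\cO(1)\otimes H$ is ample on $\PP(P)$ for the three bundles in (\ref{three}). Put
\[a=2gd+cd^3+2d,\qquad a'=a+cd^2.\]
These numbers do not depend on $n$. Let $B'_\circ\subset B'$ be the set of parameters with the following property: for each of the three $P$, every effective $1$-cycle on $\PP(P)$ of $A$-degree at most $a'$ meets the set $\{\epsilon_j=0\}\subset\PP(P|_{p_j})$ for at most $n/4$ indices $j$.

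\begin{lemma}\label{codim}
The set $B'_\circ$ is open and $T$-invariant. The codimension of its complement tends to infinity with $n$.
\end{lemma}
\begin{proof}
The cycles in question form a projective variety $\mathcal{R}$ which does not depend on $n$. Meeting a closed set is a closed condition, so $B'_\circ$ is open. It is invariant because the construction is equivariant.

Fix $R\in\mathcal{R}$. It has a component in the fibre over $p_j$ for at most $a'$ indices. For every other $j$ it meets that fibre in a finite set, so meeting $\{\epsilon_j=0\}$ is a proper closed condition on $(\ell_j,\ell'_j)$. These conditions involve disjoint sets of variables. Letting $R$ vary, we see that the codimension is at least $n/4-a'-\dim\mathcal{R}$.
\end{proof}

We now fix $n>12a'$ so large that
\begin{equation}\label{choice of n}
\operatorname{codim}(B'\setminus B'_\circ)>\dim\Chow_d(X).
\end{equation}

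\begin{lemma}\label{key}
There is a $T$-invariant open set $\cZ^\circ\subset\cZ_d$ which contains $\Chow_d(X)\times B'_\circ$ and has the following property.

Let $z\in\cZ^\circ$. Let $\Sigma$ be a smooth projective curve, possibly disconnected, with a map $\Sigma\to|z|\times_C|z|$ which is finite of degree at most $d^2$ over $C$. Let $\cL$ be a line bundle on $\Sigma$ with $\deg\cL\leq a$. Let $\cP$ be one of the bundles (\ref{three}), and let $\xi\in H^0(\Sigma,\cP\otimes\cL)$ be nonzero on every component. Then

$(1)$ $\xi$ has at most $\deg\cL+cd^2$ zeros;

$(2)$ there are fewer than $n/3$ indices $j$ such that $\epsilon_j(\xi)$ vanishes at some point over $p_j$.
\end{lemma}
\begin{proof}
The spaces $\PP(\cP)|_{|z|\times_C|z|}$ are the fibres of a projective morphism to $\cZ_d$. They carry the line bundle $A=\cO(1)\otimes H$. When all $\psi_j=0$, such a fibre is finite over $\PP(P)$, so $A$ is ample on it. Ampleness is open in proper families. Thus the set $\cZ'\subset\cZ_d$ over which $A$ is ample, for all three $\cP$, is open and contains the central fibre.

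The relative Chow variety of effective $1$-cycles of $A$-degree at most $a'$ in these fibres is proper over $\cZ'$. The cycles which meet $\{\epsilon_j=0\}$ for more than $n/4$ indices form a closed subset. The image of this subset in $\cZ'$ is closed and $T$-invariant, and it misses $\Chow_d(X)\times B'_\circ$ by the definition of $B'_\circ$. We define $\cZ^\circ$ by removing the three images.

Let $D_\xi$ be the zero divisor of $\xi$. The line subbundle $\cL^{-1}(D_\xi)\subset\cP$ defines a finite map from $\Sigma$ to the fibre over $z$, and
\[0\leq\deg_\Sigma A=\deg\cL-\deg D_\xi+c\deg(\Sigma/C).\]
This proves (1), and it shows that the image cycle has $A$-degree at most $a'$. If $\epsilon_j(\xi)$ vanishes at a point, then either that point lies in $D_\xi$, or the image cycle meets $\{\epsilon_j=0\}$. So this happens for at most $a'+n/4<n/3$ indices.
\end{proof}

Take $z\in\cZ^\circ$ lying over $b\in B$. Let $Z=|z|\subset\cX_b$, and let $e\leq d$ be the degree of $Z$. We call an index $j$ \emph{good} if $\ell_j$ takes $e$ distinct values on $Z\cap\pi^{-1}(p_j)$. In that case $Z\to C$ is \'etale over $p_j$.

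\begin{lemma}\label{good}
More than $2n/3$ indices are good. Every component of the normalization of $Z$ has canonical degree at most $a-2d$.
\end{lemma}
\begin{proof}
Let $R$ be the normalization of the union of those components of $Z\times_CZ$ which are not contained in the diagonal. We apply Lemma \ref{key} to $\delta|_R$, with $\cL$ trivial.

Near any $p\in C$, after a ramified base change, $Z$ is a union of $e$ distinct sections, and each pair of them gives a branch of $R$. If $j$ is not good, two of these sections have the same value of $\ell_j$ at $p_j$. Then $\ell_j(\delta)$ vanishes at a point of $R$ over $p_j$. So the first claim follows from part (2).

In the same way, $\delta$ vanishes somewhere over $p$ whenever $Z$ has fewer than $e$ points over $p$. By part (1) there are at most $cd^2$ such points $p$. The Riemann-Hurwitz formula now bounds the canonical degree by $2gd+cd^3=a-2d$.
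\end{proof}

\subsection{The dimension count}
Let $f:\Sigma\to Z\subset\cX_b$ be the normalization, and put $\rho=\pi\circ f$. We regard $f$ as a section of $\rho^*\cX_b$. Differentiate the gluing equation $x=\theta_j(y)$ in the direction $\dot\psi_j$. We find that the obstruction to deforming $f$ in this direction, with $\rho$ fixed, is the \v{C}ech class of the polar part
\begin{equation}\label{polar}
t_j^{-1}\,\dot\psi_j(\ell_j(f))\,v_j .
\end{equation}

\begin{lemma}\label{onto}
Let $D$ be an effective divisor on $\Sigma$ of degree at most $2d$. Then the classes (\ref{polar}), for $j$ good and $p_j\notin\rho(D)$, span $H^1(\Sigma,f^*\cT(-D))$.
\end{lemma}
\begin{proof}
Suppose that $\xi\in H^0(f^*\cT^*\otimes\omega_\Sigma(D))$ is nonzero and annihilates all these classes. For a good $j$, the function $\dot\psi_j(\ell_j(f))$ takes arbitrary values at the $e$ points over $p_j$. The Serre pairing is a sum of residues, so $\xi(v_j)$ vanishes at each of these points. This holds for more than $2n/3-2d\geq n/3$ indices.

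Restrict to a component of $\Sigma$ on which $\xi\neq0$, and map it diagonally to $Z\times_CZ$. On this component $\deg\omega_\Sigma(D)\leq a$ by Lemma \ref{good}. This contradicts Lemma \ref{key}(2) for $\cP=\cD^*$.
\end{proof}

\begin{proposition}\label{dimension}
We have $\dim\cZ^\circ\leq\dim B+1$. The cycles in $\cZ^\circ$ whose support is not a smooth rational curve form a set of dimension at most $\dim B$.
\end{proposition}
\begin{proof}
Fix the number $r$ of components of $Z$, together with their degrees, their multiplicities in $z$ and their geometric genera $g_1,\dots,g_r$. There are finitely many possibilities. A branch divisor determines finitely many covers, so $\rho$ depends on at most $\sum(2g_i-2)-e(2g-2)$ parameters. By Riemann-Roch,
\[\chi(f^*\cT)=e(2g-2)+3\sum(1-g_i).\]

We record some of the singularities of $Z$. A \emph{matching} is a length two subscheme $\eta$ of a fibre of $\rho$. It is \emph{satisfied} if $f$ maps $\eta$ to a reduced point. For fixed $\rho$, the matchings form a family of dimension at most one. We choose $m$ satisfied matchings as follows.
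\begin{itemize}
\item If $r\geq2$, take a spanning tree of the intersection graph of the components of $Z$. Each of its $m=r-1$ edges gives a matching.
\item If $r=1$ and $Z$ is singular, then $f$ is not an embedding, and we take $m=1$.
\item If $Z$ is smooth, we take $m=0$.
\end{itemize}
The linearized matching conditions define a subsheaf $\cT'\subset f^*\cT$ of colength $3m$. In the first case the conditions are independent, even when some points coincide, because a tree has no cycles. Moreover $\cT'\supset f^*\cT(-D)$ for an effective divisor $D$ of degree at most $2d$.

Fix $\rho$ and the matchings. Let $\Theta$ be the Zariski tangent space, at our point, of the scheme of pairs $(b,f)$ which satisfy them. There is an exact sequence
\[0\to H^0(\cT')\to\Theta\to T_bB\to H^1(\cT').\]
The last map is onto by Lemma \ref{onto}, since $H^1(f^*\cT(-D))$ surjects onto $H^1(\cT')$. Hence $\dim\Theta=\dim B+\chi(f^*\cT)-3m$. Adding the parameters of $\rho$ and of the matchings, we find that the cycles of the given type form a set of dimension at most
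\[\dim B+\sum_{i=1}^r(1-g_i)-2m.\]
For $r\geq2$ this is at most $\dim B+2-r$. For $r=1$ it is at most $\dim B$, unless $g_1=m=0$.
\end{proof}

\subsection{The normal bundle}
\begin{proposition}\label{normal}
Let $Y$ be a component of $\cZ^\circ$ of dimension $\dim B+1$. Its general point is $kZ$, where $Z\subset\cX_b$ is a smooth rational curve with normal bundle $N_Z\cong\cO\oplus\cO(-1)^{\oplus2}$.
\end{proposition}
\begin{proof}
By Proposition \ref{dimension}, some nonempty $Y'\subset Y$, open in $\cZ^\circ$, consists of cycles $kZ$ with $Z$ smooth and rational. We may assume that $k$ and the splitting type of $N_Z$ are constant on $Y'$. Note that $g=0$ and $\deg N_Z=-2$. Fix a point of $Y'$, and let $e=d/k$.

For each good $j$ take a polynomial $u_j$ of degree less than $2d$ which vanishes on $\ell_j(Z\cap\pi^{-1}(p_j))$. Replace $\psi_j$ by $\psi_j+u_j$, and call the new parameter $b_u$. The new coordinate near $p_j$ is
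\[y-t_j^{-1}u_j(\ell_j(y))\,v_j.\]
It is regular on $Z$, and it has the same value of $\ell_j$ as $y$. Hence the closure of $Z|_{C^\circ}$ in $\cX_{b_u}$ is a curve $Z_u\cong Z$. The bundle $N_{Z_u}$ is obtained from $N_Z$ by regluing at the points over the good $p_j$ with
\[1+t_j^{-1}u_j'(\ell_j(y))\,v_j\otimes\ell_j.\]
Since $2e\leq 2d$, the derivative $u'_j$ takes arbitrary values at these $e$ points.

We claim that the Kodaira-Spencer map of this family of bundles is onto $H^1(\End N_Z)$. Let $\xi\in H^0(\End N_Z\otimes\omega_Z)$ annihilate its image. Then $\ell_j(\xi v_j)=0$ at all points over every good $p_j$. Also $\xi$ is trace-free, because $H^0(\omega_Z)=0$. Let $R_Z$ be the ramification divisor of $Z\to C$. We have $N_Z(-R_Z)\subset\cT|_Z\subset N_Z$. So $\xi$ is a section of $\End_0\cT\otimes\omega_Z(R_Z)$, and $\deg\omega_Z(R_Z)=2e-4\leq a$. Lemma \ref{key}(2) forces $\xi=0$, which proves the claim.

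The family $N_{Z_u}$ is therefore versal at $u=0$. Its general member is the balanced bundle $\cO\oplus\cO(-1)^{\oplus2}$. Since $kZ_u\in Y'$ for general $u$, this is the splitting type on $Y'$.
\end{proof}

We call a smooth rational curve with this normal bundle \emph{balanced}. We have proved the following.

\begin{theorem}\label{structure}
The open set $\cZ^\circ$ is $T$-invariant, contains $\Chow_d(X)\times B'_\circ$, and has dimension at most $\dim B+1$. The general point of each component of dimension $\dim B+1$ is a multiple of a balanced curve.
\end{theorem}

\section{Virtual cycle construction}
Fix a divisor $e$ of $d$ and an integer $\nu$ prime to $d$. Let $\cM_e\to B$ be the relative moduli space of compactly supported one dimensional stable sheaves of degree $e$ and Euler characteristic $\nu$. In this section we construct its virtual cycle.

In \cite{c1}, \cite{cl} the virtual cycle is taken from one half of the obstruction theory, in the case when the Kuranishi map has values in that half. Our half is the obstruction theory of three non-commuting Higgs fields, and the other half appears as a cosection. This is the point of view of gauged linear sigma models, as in \cite{cz} and \cite{kip}.

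\subsection{Virtual cycles in the family}
Let $\mathfrak{B}$ be the stack of rank $e$ bundles $F$ on $C$ with $\chi(F)=\nu$, with the scalars removed from the automorphism groups. It is smooth of dimension $e^2(g-1)+1$, and $\End F$ is defined on $C\times\mathfrak{B}$. For $\Phi\in\End F\otimes E$, the formula
\begin{equation}\label{matrix shear}
\theta_j(\Phi)=\Phi+t_j^{-1}\,\psi_j(\ell_j(\Phi))\otimes v_j
\end{equation}
makes sense, because it only involves a polynomial in the single matrix $\ell_j(\Phi)$. Regluing $\Tot(\End F\otimes N)$ by (\ref{matrix shear}) gives a smooth affine morphism $\mathcal{Y}\to C\times\mathfrak{B}\times B$.

Let $\cN_e$ parameterize the triples $(b,F,\Phi)$, where $\Phi$ is a section of $\mathcal{Y}_{F,b}\to C$. We impose stability: every proper nonzero subbundle of $F$ which is preserved by $\Phi$ over $C^\circ$ has smaller slope.

In the chart over $C^\circ$, a section $\Phi$ has at most simple poles at the points $p_j$. The conditions on it are that $\ell_j(\Phi)$ and $\Phi-t_j^{-1}\psi_j(\ell_j(\Phi))\otimes v_j$ are regular. So $\cN_e$ is closed in the product of $B$ with the moduli space of stable pairs $F\to F\otimes N(\sum p_j)$. The latter is quasi-projective \cite{schmitt}, hence so is $\cN_e$.

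As a space of sections of a smooth morphism, $\cN_e$ has a quasi-smooth derived structure. Put
\[K^0=\End F,\qquad K^1=\Phi^*T_{\mathcal{Y}/C\times\mathfrak{B}\times B}.\]
Relative to $B$, the tangent and obstruction spaces are $\mathbb{H}^1$ and $\mathbb{H}^2$ of the complex $K^0\to K^1$ given by $\xi\mapsto[\xi,\Phi]$. The gluing is unipotent, so $\chi(K^1)=e^2\chi(N)=e^2(1-g)$. Thus the virtual dimension of $\cN_e$ is $\dim B+1$.

\begin{lemma}\label{potential}
The formula $W(\Phi)=\tr(\Phi_1[\Phi_2,\Phi_3])$ defines a $T$-invariant map $W:\mathcal{Y}\to\Tot(\omega_C)$ over $C$. The sections $\Phi$ which lie in the fibrewise critical locus of $W$ form the subscheme $\cM_e\subset\cN_e$.
\end{lemma}
\begin{proof}
We must show that (\ref{matrix shear}) preserves $W$. We may assume $v_j\neq0$. The function $W$ is $SL(E)$-invariant. So we may choose coordinates in which $v_j$ lies on the first axis and $\ell_j$ is a multiple of the second coordinate. The shear then adds to $\Phi_1$ a polynomial $S$ in $\Phi_2$, and
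\[\tr(S[\Phi_2,\Phi_3])=\tr([S,\Phi_2]\Phi_3)=0.\]
In each chart, the critical locus of $W$ is the scheme of commuting triples. On such triples, (\ref{matrix shear}) is the substitution (\ref{shear}). So a critical section is a $\pi_*\cO_{\cX_b}$-module structure on $F$, that is, a pure one dimensional sheaf $\cF$ with $\pi_*\cF=F$. Saturated subsheaves of $\cF$ correspond to invariant subbundles of $F$, so the two stability conditions agree.
\end{proof}

Applying the trace $R\Gamma(C,\omega_C)\to\CC[-1]$ to $W(\Phi)$ gives a function of degree $-1$ on the derived scheme $\cN_e$. Its differential is a $T$-invariant cosection $\sigma$ of the obstruction sheaf. On $H^1(K^1)$, it is the Serre pairing with $dW\in H^0((K^1)^*\otimes\omega_C)$. By Lemma \ref{potential}, the zero scheme of $\sigma$ is $\cM_e$.

\begin{definition}\label{def vir}
Let $[\cN_e]^{vir}_\sigma$ be the cosection localized cycle of Kiem and Li \cite{kl}. We put
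\[[\cM_e]^{vir}=(-1)^{e-1}[\cN_e]^{vir}_\sigma\in A^T_{\dim B+1}(\cM_e).\]
The same construction without shears defines $[M_{e,\nu}]^{vir}\in A_1^T(M_{e,\nu})$.
\end{definition}

Cosection localized cycles commute with Gysin pullback to a smooth subvariety of the base, by \cite[Section 5]{kl} and \cite[Section 2]{ckl}. In particular, $[\cM_e]^{vir}$ restricts over $B'\times\{0\}$ to $[M_{e,\nu}]^{vir}\times[B']$.

\subsection{Comparison with the $DT_4$ virtual cycle}
We use the first main theorem of Kiem and Park \cite{kip}. For a quasi-smooth derived scheme with a closed $1$-form of degree $-1$, it says that the cosection localized cycle is the Oh-Thomas cycle of the derived degeneracy locus, with its canonical $(-2)$-shifted symplectic form and orientation. The theorem holds relative to a base. Applied over the finite dimensional approximations of $BT$, it holds equivariantly.

\begin{proposition}\label{compare}
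The class $[M_{e,\nu}]^{vir}$ of Definition \ref{def vir} is the virtual cycle of \cite{ot}, for $(-1)^{e-1}$ times the orientation just mentioned.
\end{proposition}
\begin{proof}
The cycle of \cite{ot} depends only on the obstruction theory, its quadratic form and the orientation. So we have to identify the first two.

By Serre duality, the derived degeneracy locus of $\sigma$ is the space of sections of the fibrewise derived critical locus of $W$; see \cite[Section 7]{kip}. The derived critical locus of $W$ on $[\mathfrak{gl}_e\otimes E/GL_e]$ is the derived stack of representations of the Ginzburg dg algebra \cite{bcs}. This algebra is the free resolution of $\Sym E^*$ with generators $E^*\oplus\wedge^2E^*[1]\oplus\wedge^3E^*[2]$; see \cite{ginzburg}. The resolution is $GL(E)$-equivariant, so it globalizes to a resolution of $\pi_*\cO_X$. Hence the sections are the derived $\pi_*\cO_X$-modules, and the obstruction theory is the usual one for sheaves on $X$. It is presented by the Koszul complex
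\[R\!\Hom_X(\cF,\cF)=R\Gamma\big(C,\End F\otimes\wedge^\bullet N\big).\]
On both sides the quadratic form is given, up to a constant, by the wedge product, the matrix trace and the trace on $H^1(\omega_C)$. Removing the scalars from $\mathfrak{B}$ removes $\Ext^0$ and, dually, $\Ext^4$. This is the truncation used in \cite{ot}.
\end{proof}

\subsection{The multiplicity along a balanced curve}
\begin{proposition}\label{mult one}
Let $Z\subset\cX_b$ be a balanced curve of degree $e$, and let $\cF=\cO_Z(\nu-1)$. Near $\cF$, the scheme $\cM_e$ is smooth of relative dimension one over $B$, and $[\cM_e]^{vir}$ is its fundamental cycle.
\end{proposition}
\begin{proof}
We have $\mathcal{E}xt^i(\cF,\cF)=\wedge^iN_Z$, and so $\Ext^1(\cF,\cF)=H^0(N_Z)=\CC$, as in \cite[Section 8.1]{c1}. Since $H^1(N_Z)=0$, the relative Hilbert scheme is smooth of relative dimension one at $Z$. Its natural map to $\cM_e$ is an isomorphism on tangent spaces, and every nearby sheaf is a line bundle on a nearby curve. This proves the first claim.

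We compute the multiplicity on the fibre over $b$. Let $m$ be the dimension of the obstruction space of this fibre of $\cN_e$ at $\cF$. Take a minimal derived chart. In it, the fibre is the zero scheme of functions $s_1,\dots,s_m$ on a smooth variety of dimension $m+1$, and the $ds_i$ vanish at $\cF$. Our function of degree $-1$ is a Koszul cocycle. So it is a tuple $(\sigma_1,\dots,\sigma_m)$ with
\[\sum s_i\sigma_i=0,\]
and this tuple induces the cosection. The scheme $\{s=\sigma=0\}$ has a tangent space of dimension one. Hence the $d\sigma_i$ are independent. The $\sigma_i$ then form a regular sequence, and the relation shows that each $s_i$ lies in the ideal $(\sigma_1,\dots,\sigma_m)$.

Now replace $s$ by $\tau s$, with $\tau\in\CC$. This changes neither the degeneracy locus nor, by deformation invariance, the localized cycle. At $\tau=0$, the cycle is the Euler class of a rank $m$ bundle, localized by a transverse section of its dual. This is $(-1)^m[\{\sigma=0\}]$. By Proposition \ref{parity} in the appendix, $m\equiv e-1\pmod 2$. So the sign cancels the one in Definition \ref{def vir}.
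\end{proof}

\section{$DT_4/GW$ correspondence for local curves}
We first compute both theories along the top components of $\cZ^\circ$, and then restrict to the central fibre. The next lemma is the four-fold form of a standard fact about the resolved conifold; compare \cite{katz}.

\begin{lemma}\label{no thick}
Let $Z$ be a balanced curve and let $\cF$ be a stable sheaf with cycle $kZ$. Then $k=1$ and $\cF$ is a line bundle on $Z$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $Z$. Let $\cO_Z(q)$ be a summand of least degree of the torsion-free quotient of $\cF/I\cF$. Each $I^i\cF/I^{i+1}\cF$ is a quotient of $\Sym^iN_Z^*\otimes\cF/I\cF$, and $N_Z^*=\cO\oplus\cO(1)^{\oplus2}$. So its torsion-free quotient is a sum of line bundles of degree at least $q$. The ranks add up to $k$, hence $\chi(\cF)\geq k(q+1)$. Thus the slope of the quotient $\cO_Z(q)$ is at most that of $\cF$. Stability gives $\cF=\cO_Z(q)$.
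\end{proof}

Let $\overline{\cM}=\overline{M}_{0,0}(\cX/B,d)$. Its virtual cycle has dimension $\dim B+1$ and commutes with base change \cite{bf}. Put
\[\alpha=\cyc_*[\overline{\cM}]^{vir}-\sum_{k|d}\frac1{k^3}\,\mu_{k*}\cyc_*[\cM_{d/k}]^{vir}\in A^T_{\dim B+1}(\cZ_d).\]

\begin{proposition}\label{alpha}
The restriction of $\alpha$ to $\cZ^\circ$ is zero.
\end{proposition}
\begin{proof}
By Theorem \ref{structure}, $\alpha|_{\cZ^\circ}$ is a linear combination of the components $Y$ of dimension $\dim B+1$. Take a nonempty $Y'\subset Y$, open in $\cZ^\circ$, which consists of cycles $kZ$ with $k$ fixed and $Z$ balanced. These curves $Z$ form a smooth open subset $S$ of the relative Hilbert scheme. The map $S\to Y'$ is bijective, hence of degree one.

By Lemma \ref{no thick}, only the term with this value of $k$ has points over $Y'$, and these points are the sheaves $\cO_Z(\nu-1)$. By Proposition \ref{mult one}, the coefficient of $Y$ in the sum is $1/k^3$.

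A stable map $f$ over $Y'$ is a degree $k$ cover of a curve $Z\in S$. These covers form a smooth stack over $S$ with fibre $\overline{M}_{0,0}(\PP^1,k)$. The normal bundle of $Z$ in the total space $\cX$ is $\cO^{\oplus(\dim B+1)}\oplus\cO(-1)^{\oplus2}$, and pulling it back by $f$ creates no new sections. So this stack has the same tangent spaces as $\overline{\cM}$, and it is equal to $\overline{\cM}$ over $Y'$. The obstruction bundle has fibre $H^1(f^*\cO(-1)^{\oplus2})$. By the Aspinwall-Morrison formula \cite{am}, \cite{manin}, its Euler number on $\overline{M}_{0,0}(\PP^1,k)$ is $1/k^3$. So the coefficient of $Y$ in $\cyc_*[\overline{\cM}]^{vir}$ is also $1/k^3$.
\end{proof}

\begin{theorem}\label{main cycle}
For every $d\geq1$ and every $\nu$ prime to $d$,
\[\cyc_*[\overline{M}_{0,0}(X,d)]^{vir}=\sum_{k|d}\frac{1}{k^3}\,\mu_{k*}\cyc_*[M_{d/k,\nu}]^{vir}\quad\text{in } A^T_1(\Chow_d(X)).\]
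\end{theorem}
\begin{proof}
Let $\alpha_0$ be the difference of the two sides. Gysin pullback along $B'\times\{0\}\subset B$ commutes with proper pushforward and with restriction to open sets. It sends $\alpha$ to
\[\alpha_0\times[B']\in A^T_{\dim B'+1}(\Chow_d(X)\times B').\]
By Proposition \ref{alpha}, this class vanishes on $\Chow_d(X)\times B'_\circ$. By (\ref{choice of n}), the complement of that open set has dimension less than $\dim B'$. So the excision sequence gives $\alpha_0\times[B']=0$. Since $B'$ is a representation of $T$, homotopy invariance gives $\alpha_0=0$.
\end{proof}

\begin{corollary}
The class $\cyc_*[M_{d,\nu}]^{vir}$ is the same for all $\nu$ prime to $d$. It vanishes if $g\geq1$.
\end{corollary}
\begin{proof}
Use Theorem \ref{main cycle} and induction on $d$. For $g\geq1$ there are no stable maps of genus zero and positive degree.
\end{proof}

\begin{theorem}\label{main number}
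For all $d\geq1$, we have $GW_{0,d}=\sum_{k|d}k^{-3}DT_4(d/k)$ in $\QQ(\lambda_1,\lambda_2)$.
\end{theorem}
\begin{proof}
The support of a $T$-invariant cycle meets each fibre of $\pi$ in a finite invariant set, which must be the origin. So $d[C]$ is the only fixed point of $\Chow_d(X)$. By the localization theorem \cite{eg2}, the group $A^T_*(\Chow_d(X))$ becomes $\QQ(\lambda_1,\lambda_2)$ after extension of scalars. The localized integral of a class on either moduli space is its image in this field under $\cyc_*$, and $\mu_k$ sends the fixed point to the fixed point. Now apply Theorem \ref{main cycle} with $\nu=1$.
\end{proof}

\begin{remark} ${}$\\
1. The theorems concern the image of the virtual cycle in the Chow variety. They do not determine descendent invariants, which also see curves of genus one.\\
2. The shears need the fibres of $\pi$ to be affine spaces. We make no claim about rational equivalence on other Calabi-Yau four-folds.
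\end{remark}

\section{Computational examples}
We make Theorem \ref{main number} explicit for $C=\PP^1$ and $d\leq2$. Products and sums over $i$ run from $1$ to $3$. In degree one, the only fixed sheaf is $\cO_C$, and
\[DT_4(1)=GW_{0,1}=\prod_i\lambda_i^{-l_i-1}.\]

\subsection{Stable sheaves of degree two}
The cosection localized cycle pushes forward to the ordinary virtual cycle of the space of non-commuting triples. So we can apply virtual localization \cite{gp} on that space.

There is no stable bundle of rank two on $\PP^1$. Hence a fixed stable triple is a sum $F=F_0\oplus F_1$ of two weight spaces. It has exactly one nonzero component $F_0\to F_1\otimes L_r$, because the weights $\pm\lambda_i$ are distinct. In particular it is a commuting triple. Stability means that $m=\deg F_0-\deg F_1$ is positive, and $m$ is odd since $\chi(F)=1$.

For given $r$ and $m\leq l_r$, the fixed component is $\PP^{l_r-m}$, and it is unobstructed. Let $h$ be its hyperplane class. The line bundle $\Hom(F_0,F_1)$ has degree $-m$ along $C$, and equivariant first Chern class $x=h-\lambda_r$ along $\PP^{l_r-m}$. The virtual tangent bundle is $R\Gamma(\End F\otimes N)-R\Gamma(\End F)+\cO$. Including the sign in Definition \ref{def vir}, we get
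\begin{equation}\label{DT2}
DT_4(2)=-\prod_i\lambda_i^{-2l_i-2}\ \sum_{r=1}^3\ \sum_{\substack{1\leq m\leq l_r\\ m\text{ odd}}}\ \Res_{x=-\lambda_r}\ x^2\prod_i\frac{(\lambda_i+x)^{m-l_i-1}}{(\lambda_i-x)^{m+l_i+1}}\,dx.
\end{equation}
This is the invariant defined in \cite[Section 4]{cmt}. The square root of $\chi_X(F,F)$ used there is $\chi_X(F_0,F_0)+\chi_X(F_0,F_1)$. Its moving part differs from that of $R\Gamma(\End F)-R\Gamma(\End F\otimes N)$ by dualizing a summand of odd rank $-1-2m$. This accounts for the sign in (\ref{DT2}).

\subsection{Stable maps of degree two}
Every point of $\overline{M}_{0,0}(\PP^1,2)$ is a finite double cover. For the universal cover, $f_*\cO=\cO\oplus(\cO(-1)\boxtimes\mathcal{U})$. Here $\mathcal{U}^{-2}$ is the pullback of $\cO(1)$ under the branch map to $\PP^2$, which has degree $1/2$. So $u=c_1(\mathcal{U})$ satisfies $\int u^2=1/8$. In $K$-theory, $R\Gamma(f^*\cO(l))=(l+1)\cO+l\,\mathcal{U}$. Therefore
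\[GW_{0,2}=\int\prod_i\lambda_i^{-l_i-1}(\lambda_i+u)^{-l_i}=\frac1{16}\prod_i\lambda_i^{-2l_i-1}\Big(\Big(\sum_i\frac{l_i}{\lambda_i}\Big)^2+\sum_i\frac{l_i}{\lambda_i^2}\Big).\]
Theorem \ref{main number} now gives the identity of rational functions predicted in \cite{cmt}.

\begin{corollary}
If $l_1+l_2+l_3=-2$ and $\lambda_1+\lambda_2+\lambda_3=0$, then the double sum of residues in (\ref{DT2}) equals
\[\frac18\prod_i\lambda_i^{l_i+1}-\frac{\lambda_1\lambda_2\lambda_3}{16}\Big(\Big(\sum_i\frac{l_i}{\lambda_i}\Big)^2+\sum_i\frac{l_i}{\lambda_i^2}\Big).\]
\end{corollary}

For example, when $(l_1,l_2,l_3)=(1,-1,-2)$ the two computations give
\[DT_4(2)=\frac{\lambda_3(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)^2}{8\lambda_1^5},\qquad GW_{0,2}=\frac{\lambda_3(\lambda_2^3+3\lambda_1\lambda_2^2-3\lambda_1^3)}{8\lambda_1^5}.\]
Indeed $GW_{0,2}-DT_4(2)=\lambda_3/(8\lambda_1^2)=DT_4(1)/8$.

\section{Appendix: the orientation at a balanced curve}
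Let $Z\subset\cX_b$ be a balanced curve of degree $e$, so that $C=\PP^1$. Let $\cF$ be any line bundle on $Z$, and let $F=\pi_*\cF$. We prove the statement used in Proposition \ref{mult one}.

The Hessian of $W$ is a symmetric map $\partial:K^1\to(K^1)^*\otimes\omega_C$. Put $Q=K^1/\ker\partial$.

\begin{lemma}\label{Q}
The Hessian induces a non-degenerate $\omega_C$-valued quadratic form on $Q$, and
\[\dim\mathbb{H}^2(K^0\to K^1)=h^0(Q).\]
\end{lemma}
\begin{proof}
In each chart, $\partial$ is the middle differential of the Koszul complex $\End F\otimes\wedge^\bullet E$. The cohomology sheaves of this complex are $\pi_*\mathcal{E}xt^i(\cF,\cF)=\pi_*\wedge^iN_Z$, which are locally free. So $\partial$ has locally free cokernel, and the form on $Q$ is non-degenerate.

The subcomplex $K^0\to\ker\partial$ has cohomology sheaves $\pi_*\cO_Z$ and $\pi_*N_Z$. Since $H^1(N_Z)=0$, it has no hypercohomology in degrees at least two. Thus $\mathbb{H}^2(K^0\to K^1)=H^1(Q)$, which is dual to $H^0(Q)$.
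\end{proof}

\begin{lemma}\label{twist}
The parity of $h^0(Q)$ does not depend on $\cF$.
\end{lemma}
\begin{proof}
Let $q\in Z$ be a general point, let $p=\pi(q)$, and let $Q'$ be the bundle attached to $\cF(q)$. The quadratic bundles $Q$ and $Q'$ agree away from $p$. Near $p$, the curve $Z$ has disjoint branches $x_1,\dots,x_e$, with $q$ on $x_1$. Accordingly $F=\bigoplus F_i$, and
\[Q=\bigoplus_{i\neq i'}\Hom(F_i,F_{i'})\otimes E/\langle x_i-x_{i'}\rangle.\]
We obtain $Q'$ by replacing $F_1$ with $F_1(p)$. So $Q/(Q\cap Q')$ has even length $l=2(e-1)$.

We now use Mumford's argument \cite{mumford}. The residue gives a non-degenerate quadratic form on $(Q+Q')/(Q\cap Q')$. The images $\Lambda$ and $\Lambda'$ of $Q$ and $Q'$ are complementary isotropic subspaces of dimension $l$. As $l$ is even, they belong to the same family. The image $\Lambda''$ of $H^0(Q+Q')$ is isotropic by the residue theorem. It has dimension $l$ by Serre duality and Riemann-Roch. Hence
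\[h^0(Q)-h^0(Q')=\dim(\Lambda\cap\Lambda'')-\dim(\Lambda'\cap\Lambda'')\equiv0\pmod2.\]
Line bundles on $Z$ are determined by their degree, so the lemma follows.
\end{proof}

\begin{proposition}\label{parity}
We have $\dim\mathbb{H}^2(K^0\to K^1)\equiv e-1\pmod2$.
\end{proposition}
\begin{proof}
By Lemmas \ref{Q} and \ref{twist}, we may take $\cF=\cO_Z(e-1)$. Then $\cF^{\otimes2}\cong\omega_{Z/C}$, and the trace gives a non-degenerate symmetric form on $F$. In particular $\deg F=0$. Functions on $Z$ act on $F$ by symmetric matrices.

Transposition commutes with the shears (\ref{matrix shear}), fixes the section $\Phi$, and changes the sign of $W$. So it splits $K^1=K^1_+\oplus K^1_-$ and $Q=Q_+\oplus Q_-$, and both $Q_\pm$ are isotropic. Then $Q_-\cong Q_+^*\otimes\omega_C$, and
\[h^0(Q)=h^0(Q_+)+h^1(Q_+)\equiv\chi(Q_+)\pmod 2.\]

The bundle $K^1_+$ is a unipotent regluing of $\Sym^2F\otimes N$. Since $\chi(N)=1$, we get $\chi(K^1_+)=\binom{e+1}2$. The map $\xi\mapsto[\xi,\Phi]$ exchanges symmetric and skew matrices, and its kernel $\pi_*\cO_Z$ consists of symmetric ones. The sheaf $\pi_*N_Z$ is torsion-free and is generically represented by diagonal matrices, so transposition acts trivially on it. This gives an exact sequence
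\[0\to\wedge^2F\to\ker\partial\cap K^1_+\to\pi_*N_Z\to0.\]
Since $\chi(N_Z)=1$, we conclude that $\chi(Q_+)=\binom{e+1}2-\binom e2-1=e-1$.
\end{proof}

\end{document}
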